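\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\ff}{\mathfrak f}
\newcommand{\Var}{\operatorname{Var}}

\title{The localization transition and continuum directed polymers\\
on high-dimensional diamond lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

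\begin{abstract}
I study directed polymers with bond disorder on diamond hierarchical lattices whose branching number $b$ exceeds the segmenting number $s$, the analogue of transverse dimension $d\geq 3$. For all such $b$ and $s$, the critical exponent of the free energy exists and has only two possible values. It is an explicit finite number if the critical point equals the $L^2$ threshold, and it is infinite otherwise. Both cases occur: for large $s$ they are separated by a second critical dimension, at $b=s^{3-o(1)}$. Below this threshold the near-critical polymer converges to a universal family of continuum polymer measures on the diamond fractal, one of which is exactly scale invariant.
\end{abstract}

\section{Introduction}

Clark~\cite{C1} constructed a continuum directed random polymer on the diamond hierarchical lattice, a fractal made of $b$ parallel branches with $s$ copies of itself along each. His polymer requires $b<s$. It is a subcritical Gaussian multiplicative chaos on path space, and it is the counterpart of the $(1+1)$-dimensional model of Alberts, Khanin, and Quastel~\cite{AKQ}. He later treated the marginal case $b=s$~\cite{C2,C3}, which corresponds to the critical $2d$ stochastic heat flow~\cite{CSZ}. In both cases the continuum model is reached by sending the inverse temperature $\beta$ to zero.

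The remaining case, $b>s$, corresponds to transverse dimension $d\geq3$. Here there is a localization transition at some $\beta_c>0$, and the natural place to look for a continuum polymer is at $\beta_c$. On $\mathbb Z^d$ the critical point lies strictly above the $L^2$ threshold $\beta_2$~\cite{BS,BT,JL1}. Lacoin~\cite{L} proved that the transition is of infinite order, and Junk and Lacoin~\cite{JL2} made this quantitative. Both papers leave the near-critical scaling limit open.

The hierarchical model goes back to Derrida and Griffiths~\cite{DG} and to Cook and Derrida~\cite{CD}, who analyzed the recursions for the integer moments. Lacoin and Moreno~\cite{LM}, working mainly with site disorder, proved that a weak disorder phase exists exactly when $b>s$. Monthus and Garel~\cite{MG} argued, for $s=2$, that the transition is governed by a fixed distribution with infinite variance, and they judged the alternative $\beta_c=\beta_2$ unlikely. I know of no earlier rigorous result on the critical behavior for $b>s$.

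In this article I determine the critical exponent for all $b>s$ in terms of whether $\beta_c=\beta_2$. I also show that, unlike on $\mathbb Z^d$, the equality $\beta_c=\beta_2$ holds on a large range of lattices, and there I construct the continuum polymer. The main new tool is a comparison of orbits of the renormalization map in the convex orders of degree two and three, combined with a bound relating the growth rate of perturbations to the tail exponent (Lemma~\ref{LemTail} and Proposition~\ref{PropKey}).

Several ingredients are borrowed. The fractional moment, change of measure, and percolation arguments follow~\cite{LM}. Lemma~\ref{LemSurv} is a hierarchical form of the tail exponent $1+2/d$ from~\cite{JL1}. Proving infinite order by convex comparison of moments just below that exponent is the strategy of~\cite{L}. The proof of Lemma~\ref{LemTail} was suggested by the Derrida--Retaux recursion~\cite{DR}. Higher convex orders~\cite{DLS} and contraction in Zolotarev metrics~\cite{RR} are standard, and the passage from limit laws to path measures follows~\cite{C3}.

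\subsection{Overview of the model and the results}

Throughout, $b>s\geq2$ are integers. Section~\ref{SecMap} studies the renormalization map, and Section~\ref{SecProofs} contains the remaining proofs.

\medskip\noindent\textbf{(A). Diamond graphs and directed paths}\smallskip

The graph $D_0$ is a single edge. The graph $D_{n+1}$ is obtained by replacing each edge of $D_n$ with $b$ parallel branches of $s$ edges in series. I use the following notation.
\begin{align*}
&E_n && \text{Edges of $D_n$}\\
&\Gamma_n && \text{Directed paths across $D_n$, each consisting of $s^n$ edges}\\
&\Gamma && \text{The inverse limit of the $\Gamma_n$, a compact space}\\
&[\gamma]_n && \text{The path in $\Gamma_n$ determined by $\gamma\in\Gamma$}\\
&\mu && \text{The probability measure on $\Gamma$ under which every $[\gamma]_n$ is uniform}
\end{align*}
Each $\mathbf p\in\Gamma_n$ is also regarded as a cylinder subset of $\Gamma$. As in~\cite{C1}, elements of $\Gamma$ are isometric maps from $[0,1]$ into the diamond fractal, whose Hausdorff dimension is $1+\log b/\log s$. Concatenation identifies $\Gamma$ with $b$ disjoint copies of $\Gamma^s$.

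\medskip\noindent\textbf{(B). The polymer and its renormalization map}\smallskip

Let $\omega$ be a non-constant random variable with $\E e^{\beta\omega}<\infty$ for all $\beta\in\R$, and put $X_\beta=e^{\beta\omega}/\E e^{\beta\omega}$. Attach independent copies $X_{\beta,e}$ to the edges $e\in E_n$. For $\beta\geq0$ the polymer measure and the partition function are
\[
\mathbf M_{\beta,n}(d\gamma)=\prod_{e\in[\gamma]_n}X_{\beta,e}\;\mu(d\gamma),
\qquad W_n(\beta)=\mathbf M_{\beta,n}(\Gamma).
\]
Let $\cP$ be the set of laws on $[0,\infty)$ with mean one, with the weak topology. For $\xi\in\cP$, define $\cR\xi$ as the law of
\begin{equation}\label{Map}
\frac1b\sum_{i=1}^bP_i,\qquad\text{where}\quad P_i=\prod_{j=1}^sW^{(i,j)}
\end{equation}
and the $W^{(i,j)}$ are independent with law $\xi$. If $\xi$ is the law of $X_\beta$, then $W_n(\beta)$ has law $\cR^n\xi$.

The map $\cR$ acts on variances by $G(v)=\frac1b\big((1+v)^s-1\big)$. Since $b>s$, this convex function has exactly one positive fixed point $v_*$. Define
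\[
\lambda=G'(v_*)=\frac sb(1+v_*)^{s-1}\in(1,s),\qquad \nu=\frac{\log s}{\log\lambda}.
\]
Koenigs' linearization at $v_*$ gives a smooth increasing bijection $V:\R\to(0,\infty)$ with
\[
V(\lambda r)=G(V(r)),\qquad V(0)=v_*,\qquad V'(0)=1 .
\]

A sequence converges \emph{in density} if it converges along a set of integers of density one. The first theorem classifies all orbits of $\cR$, with no moment assumption beyond the mean.

\begin{theorem}\label{ThmOrbits}
Let $\xi\in\cP$ and let $W_n$ have law $\cR^n\xi$. Exactly one of the following holds.
\begin{enumerate}[(i).]
\item The laws of $W_n$ converge to $\delta_0$.
\item The laws of $W_n$ converge in density to $\delta_1$.
\item $\Var W_n=v_*$ for all $n$, and $\sup_n\E W_n^p<\infty$ for some $p>2$.
\end{enumerate}
Some $\xi$ is of type (iii) if and only if $\cR$ has a fixed point in $\cP\setminus\{\delta_1\}$.
\end{theorem}

\begin{remark}
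Every fixed point in $\cP\setminus\{\delta_1\}$ is of type (iii). Hence the infinite-variance fixed distribution proposed in~\cite{MG} does not exist on any diamond lattice with $b>s$.
\end{remark}

\noindent\textbf{(C). The order of the transition}\smallskip

Jensen's inequality gives $s\,\E\log W_n(\beta)\leq\E\log W_{n+1}(\beta)\leq0$. So the free energy and the critical point can be defined by
\[
\ff(\beta)=\lim_{n\to\infty}s^{-n}\,\E\log W_n(\beta),\qquad
\beta_c=\sup\{\beta\geq0:\ff(\beta)=0\}.
\]
The function $v(\beta)=\Var X_\beta$ has positive derivative for $\beta>0$. Let $\beta_2$ solve $v(\beta_2)=v_*$, with $\beta_2=\infty$ if there is no solution. We will see that $0<\beta_2\leq\beta_c$, and that $\beta_c<\infty$ whenever $\omega$ is unbounded above.

\begin{theorem}\label{ThmExponent}
If $\beta_c<\infty$, then
\[
\lim_{\beta\downarrow\beta_c}\frac{\log|\ff(\beta)|}{\log(\beta-\beta_c)}
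=\begin{cases}\nu&\text{if }\beta_c=\beta_2,\\ \infty&\text{if }\beta_c>\beta_2.\end{cases}
\]
The law of $X_{\beta_c}$ is of type (iii) in the first case and of type (ii) in the second.
\end{theorem}

\noindent\textbf{(D). A continuum polymer at the transition}\smallskip

For $p\in(2,3]$ put
\[
\overline R_p(v)=1+\binom p2v+\binom p3v\Big(v-\frac1b\Big)-\Big(v+\frac1b\Big)^{p-1}.
\]

\begin{definition}
A pair $(p,x)\in(2,3]\times(1,\infty)$ is \emph{admissible} for $(b,s)$ if
\[
(1+v_*)^{p-1}<x,\qquad b^{1-p}x^s+\overline R_p(v_*)<x,\qquad \theta:=sb^{1-p}x^{s-1}<1 .
\]
\end{definition}

For $p=3$ this is a stability condition for the third moment recursion of~\cite{CD}. Non-integer $p$ is needed to reach the threshold in (E).

\begin{theorem}\label{ThmExist}
Suppose $(p,x)$ is admissible. There is a unique family of laws of random measures $M_r$, $r\in\R$, on $\Gamma$ with the following properties.
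\begin{enumerate}[(I).]
\item $\E M_r=\mu$ and $\Var M_r(\Gamma)=V(r)$.
\item $M_{\lambda r}\overset d=\frac1b\sum_{i=1}^b\prod_{j=1}^sM_r^{(i,j)}$ under concatenation, where the $M_r^{(i,j)}$ are independent copies of $M_r$.
\item $\E[M_r(\Gamma)^p]\leq x$ for all $r$ near $0$.
\end{enumerate}
The family does not depend on the choice of admissible pair.
\end{theorem}

By (II), the law of $M_0$ is exactly scale invariant.

\begin{theorem}\label{ThmUniversal}
Suppose $(p,x)$ is admissible, $\beta_2<\infty$, and $\E X_{\beta_2}^p<x$. Then $\beta_c=\beta_2$, and $|\ff(\beta)|$ lies between two positive multiples of $(\beta-\beta_c)^\nu$ for $\beta>\beta_c$ close to $\beta_c$. Moreover, for every $r\in\R$,
\[
\mathbf M_{\beta^{(n)},n}\ \Longrightarrow\ M_r
\qquad\text{for}\qquad \beta^{(n)}=\beta_c+\frac{r\lambda^{-n}}{v'(\beta_c)},
\]
in distribution with respect to the weak topology on finite measures.
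\end{theorem}

\begin{remark}
For $(b,s)=(5,4)$ we have $v_*\approx0.1509$ and $\lambda\approx1.2196$. The pair $(3,1.7)$ is admissible, because $\overline R_3(v_*)\approx1.322$, $1.7^4/25\approx0.334$, and $\theta\approx0.786$. For standard Gaussian $\omega$, $\E X_{\beta_2}^3=(1+v_*)^3\approx1.52$. Hence $\beta_c=\sqrt{\log(1+v_*)}$, and the exponent is $\nu\approx6.98$.
\end{remark}

\begin{theorem}\label{ThmProp}
The measures of Theorem~\ref{ThmExist} have the following properties.
\begin{enumerate}[(i).]
\item Almost surely, $M_r$ is nonzero and singular with respect to $\mu$.
\item Almost surely, for $M_r\times M_r$-a.e.\ pair of paths, the set $\{t:\gamma(t)=\gamma'(t)\}$ is finite or has Hausdorff dimension $1/\nu$. The pairs of the second kind have expected mass $V(r)>0$, although they form a $\mu\times\mu$-null set.
\item In probability, $M_r\to\mu$ as $r\to-\infty$, and $M_r(\Gamma)\to0$ as $r\to+\infty$.
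\end{enumerate}
\end{theorem}

\noindent\textbf{(E). A second critical dimension}\smallskip

\begin{theorem}\label{ThmThreshold}
The following statements hold for all sufficiently large $s$.
\begin{enumerate}[(i).]
\item If $s<b\leq s^3\exp\big(-11\sqrt{\log s\,\log\log s}\,\big)$, then an admissible pair exists, and $\cR$ has exactly one fixed point in $\cP\setminus\{\delta_1\}$. For each law of $\omega$, Theorem~\ref{ThmUniversal} applies on this whole range of $b$ once $s$ is large enough, depending on the law.
\item If $b\geq s^3$, then $\delta_1$ is the only fixed point of $\cR$ in $\cP$. Every $\omega$ with $\beta_c<\infty$ has $\beta_c>\beta_2$ and a transition of infinite order.
\end{enumerate}
\end{theorem}

\begin{remark}
Disorder is marginal on diamond fractals of Hausdorff dimension two. Theorem~\ref{ThmThreshold} says that, as $s\to\infty$, the order of the transition changes at Hausdorff dimension four. I do not locate the threshold for small $s$, and I do not construct a scaling limit in the infinite-order regime.
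\end{remark}

\section{The renormalization map}\label{SecMap}

Fix $\xi\in\cP$, write $\xi_n=\cR^n\xi$, and let $W_n$ have law $\xi_n$. For $p\geq1$ define
\[
m_n(p)=\E W_n^p,\qquad \phi_n(p)=\log\big(sb^{1-p}m_n(p)^{s-1}\big),\qquad
p^*=\sup\big\{p:\sup_nm_n(p)<\infty\big\}.
\]
The function $\phi_n$ is convex, and $\phi_n(2)=\log\lambda$ when $\xi$ has variance $v_*$. With $J_p(y)=(\sum_iy_i)^p-\sum_iy_i^p\geq0$, formula~\eqref{Map} gives
\begin{equation}\label{Moments}
m_{n+1}(p)=b^{1-p}m_n(p)^s+R_p(\xi_n),\qquad R_p(\xi):=\E J_p(P_1/b,\dots,P_b/b).
\end{equation}
Put $\tau_p=b^{(p-1)/(s-1)}$. Then $m_{n+1}(p)/\tau_p\geq(m_n(p)/\tau_p)^s$, and therefore
\begin{equation}\label{Cap}
m_n(p)\leq\tau_p\quad\text{and}\quad\phi_n(p)\leq\log s\qquad\text{for all $n$ and }1\leq p<p^*.
\end{equation}
It follows that $p^*<\infty$ unless $\xi=\delta_1$. Indeed, $p^*=\infty$ forces $W_n\leq b^{1/(s-1)}$ for all $n$, while $\cR$ raises the essential supremum to the power $s$.

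\subsection{Convex orders}

For $k\in\{1,2\}$, write $\xi\preceq_k\tilde\xi$ if the two laws have the same finite moments up to order $k$ and
\[
\Pi(t):=\frac1{k!}\int(w-t)_+^k\,(\tilde\xi-\xi)(dw)\geq0\qquad\text{for all }t\geq0 .
\]
Let $f$ be continuous on $[0,\infty)$, of class $C^{k+1}$ on $(0,\infty)$, and integrable for both laws. If $f^{(k+1)}$ has constant sign, Taylor's formula gives
\begin{equation}\label{Taylor}
\int f\,d(\tilde\xi-\xi)=\int_0^\infty f^{(k+1)}(t)\,\Pi(t)\,dt .
\end{equation}
Let $\eta_v\in\cP$ be the law supported on $\{0,1+v\}$. It has variance $v$. The next lemma is proved in the appendix.

\begin{lemma}\label{LemOrder} Let $k\in\{1,2\}$.
\begin{enumerate}[(i).]
\item The map $\cR$ is continuous and preserves $\preceq_k$.
\item If $\xi\preceq_k\tilde\xi$ have finite moments of order $p\in(k,k+1]$, then $R_p(\tilde\xi)\leq R_p(\xi)$. The number $R_{k+1}(\xi)$ depends only on the first $k$ moments of $\xi$.
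\item $\delta_1\preceq_1\xi$ for all $\xi\in\cP$, and $\eta_v\preceq_2\xi$ if $\xi$ has variance $v$.
\item The laws of $X_\beta$ and the laws $\eta_v$ increase for $\preceq_1$ in $\beta\geq0$ and in $v$, respectively.
\end{enumerate}
\end{lemma}

\subsection{Tails of surviving orbits}

Let $\sigma_n=\E\sqrt{W_n}$ and $\sigma_*=b^{-1/(2s-2)}$. Subadditivity of the square root gives
\begin{equation}\label{Half}
\sigma_{n+1}/\sigma_*\leq(\sigma_n/\sigma_*)^s .
\end{equation}
Say that $\xi$ \emph{survives} if $\sigma_n\geq\sigma_*$ for all $n$. Otherwise $\sigma_n\to0$. In particular, $\xi$ survives if $p^*>1$. Put
\[
\alpha=1+\frac{\log s}{\log b}\in(1,2),\qquad\text{so that}\quad sb^{1-\alpha}=1 .
\]

\begin{lemma}\label{LemSurv}
There is $C=C(b,s)$ such that $\sigma_k\geq\sigma_*/2$ implies
\[
\E[W_0;\,W_0>t]\leq C\big(t^{1-\alpha}+s^{-k}\big)\qquad\text{for all }t>0.
\]
Consequently, $p^*\geq\alpha$ if $\xi$ survives.
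\end{lemma}

\begin{proof}
By~\eqref{Half}, $\sigma_j\geq\sigma_*/2$ for all $j\leq k$. Let $q=\E[W_0;W_0>t]$, and fix $L\geq1$ with $e^{-L/2}\leq\sigma_*/4$. We may assume $s^kq\geq L$. Then some $j\leq k$ satisfies $L\leq s^jq\leq sL$.

Realize $W_j$ as the partition function of $D_j$ with independent weights of law $\xi$. Let $A$ be the event that some weight exceeds $t$. Then
\[
\PP(A)\leq(bs)^jq/t\leq sLb^j/t,\qquad \E[W_j;A^c]\leq(1-q)^{s^j}\leq e^{-L}.
\]
Cauchy--Schwarz gives $\sigma_*/2\leq\sigma_j\leq\sqrt{\PP(A)}+e^{-L/2}$. Hence $t\leq Cb^j$, and so $t^{\alpha-1}\leq Cs^j\leq C/q$. For the last claim, apply the bound to each $\xi_n$ and let $k\to\infty$.
\end{proof}

For $1\leq p<p^*$ define the growth rate
\[
\kappa(p)=\limsup_{K\to\infty}\frac1K\sum_{n<K}\phi_n(p).
\]
The next lemma shows that an orbit with a positive growth rate at $p$ has bounded moments beyond $p$.

\begin{lemma}\label{LemTail}
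Let $c_0=s+\log b$. For $1\leq p<p^*$ we have $\kappa(p)\leq sc_0\,(p^*-p)$. In particular, if $\xi\neq\delta_1$ and $p^*>1$, then $\limsup_{p\uparrow p^*}\kappa(p)\leq0$.
\end{lemma}

\begin{proof}
For $\ell,y\geq0$ put
\[
H_n(\ell)=\E\big[W_n^p(\log W_n-\ell)_+\big],\qquad
T_n(y)=\tau_p^{-1}\,\E\Big[W_n^p;\ \log W_n\geq\tfrac{\log b}{s-1}+y\Big].
\]
We have $\sup_nH_n(0)<\infty$, and $T_n\leq1$ by~\eqref{Cap}. I first prove that
\begin{equation}\label{TwoIneq}
T_{n+1}(sy)\geq T_n(y)^s,\qquad H_{n+1}(\ell)\geq e^{\phi_n(p)}H_n(\ell+c_0).
\end{equation}
Both quantities have the form $\E F(W_n)$ with $F(0)=0$ and $F(w)/w$ nondecreasing. Such an $F$ is superadditive, so $\E F(W_{n+1})\geq b\,\E F(P_1/b)$, where $P_1$ is a product of $s$ copies of $W_n$. The first inequality follows by requiring all $s$ factors to exceed the threshold.

For the second, let $Y_1,\dots,Y_s$ be independent, each distributed as $\log W_n$ under $W_n^p\,d\PP/m_n(p)$. Then
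\[
H_{n+1}(\ell)\geq b^{1-p}m_n(p)^s\,\E\Big(\sum_jY_j-\ell-\log b\Big)_+ .
\]
For $z\geq0$ and real $y_j$,
\[
\Big(\sum_jy_j-z\Big)_+\geq\sum_j\Big(y_j-z-\sum_{i\neq j}y_i^-\Big)_+ ,
\]
because each positive term on the right has $y_j>0$ and subtracts all of $z+\sum_iy_i^-$. Also $\E Y_i^-\leq1$. By Jensen's inequality, the last expectation is thus at least $s\,\E(Y_1-\ell-c_0)_+=sH_n(\ell+c_0)/m_n(p)$. This proves~\eqref{TwoIneq}.

Now fix $n$ and $y>0$. For large $K$, let $j=O(\log K)$ be the least integer with $s^jy\geq c_0K+1$. Then $s^j\leq s(c_0K+1)/y$. By~\eqref{TwoIneq} and~\eqref{Cap},
\[
T_n(y)^{s(c_0K+1)/y}\leq T_{n+j}(s^jy)\leq H_{n+j}(c_0K)
\leq H_K(0)\exp\Big((n+j)\log s-\sum_{i<K}\phi_i(p)\Big).
\]
Take logarithms, divide by $K$, and let $K\to\infty$ along a sequence realizing $\kappa(p)$. If $\kappa(p)>0$, this gives $T_n(y)\leq\exp(-\kappa(p)y/(sc_0))$ for all $n$ and $y$. The moments of every order below $p+\kappa(p)/(sc_0)$ are then bounded uniformly in $n$.
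\end{proof}

\subsection{Classification of the orbits}

The same argument will be used twice: to compare an orbit with $\delta_1$, and to compare an orbit of variance $v_*$ with the orbit of $\eta_{v_*}$.

\begin{proposition}\label{PropKey}
Let $k\in\{1,2\}$ and $p^*>k$. If $k=1$, put $\underline\xi=\delta_1$. If $k=2$, assume that $\xi$ has variance $v_*$ and put $\underline\xi=\eta_{v_*}$. Then $\cR^n\underline\xi$ converges to a fixed point $\xi^{(k)}$ with the same first $k$ moments as $\xi$, and one of the following holds.
\begin{enumerate}[(a).]
\item $\xi_n\to\xi^{(k)}$ in density.
\item $p^*>k+1$, and $\kappa(p)>0$ for all $p\in(k,k+1]$. The map $x\mapsto b^{-k}x^s+R_{k+1}(\xi)$ has two fixed points in $[0,\infty)$, and $m_n(k+1)$ equals the larger one for all $n$.
\end{enumerate}
If $k=2$ and (b) holds, then the constant $\phi_n(3)$ is less than $\log\lambda$.
\end{proposition}

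\begin{proof}
Underlined symbols refer to the orbit of $\underline\xi$. By Lemma~\ref{LemOrder}, $\underline\xi_n\preceq_k\underline\xi_{n+1}$ and $\underline\xi_n\preceq_k\xi_n$. So the $\underline\xi_n$ have bounded moments of some order above $k$, and $\E(\underline W_n-t)_+^k$ increases in $n$ for each $t$. Hence they converge, together with their first $k$ moments. The limit is a fixed point by continuity.

Suppose that (a) fails. Fix any $p_0$ with $k<p_0<\min(p^*,k+1)$. Let $\Pi_n$ be the function $\Pi$ for the pair $\underline\xi_n\preceq_k\xi_n$, and put
\[
I_n=\int_0^\infty\min(1,t^{p_0-k-1})\,\Pi_n(t)\,dt .
\]
By uniform integrability and Fatou's lemma, $\xi_n\to\xi^{(k)}$ along any subsequence on which $I_n\to0$. So for some $\delta>0$ the set $S=\{n:I_n\geq\delta\}$ has upper density $\bar d>0$.

Take $p\in[p_0,k+1]$ with $p<p^*$, and let $\Delta_n=m_n(p)-\underline m_n(p)$. By~\eqref{Taylor}, $\Delta_n\geq(p_0-k)I_n$. By~\eqref{Moments} and Lemma~\ref{LemOrder}(ii),
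\[
\Delta_{n+1}\leq b^{1-p}\big(m_n(p)^s-\underline m_n(p)^s\big)
\leq e^{\phi_n(p)}\Delta_n\Big(1-\frac{\Delta_n}{s\,m_n(p)}\Big)
\leq\Delta_n\exp\Big(\phi_n(p)-\frac{\Delta_n}{sb^2}\Big),
\]
where the last step uses $m_n(p)\leq\tau_p\leq b^2$. Therefore, for $K\in S$,
\[
\sum_{n<K}\phi_n(p)\geq\log\frac{(p_0-k)\delta}{\Delta_0}
+\frac{(p_0-k)\delta}{sb^2}\,\big|S\cap[0,K)\big| .
\]
The upper density of $S$ is approached along elements of $S$. Hence $\kappa(p)\geq(p_0-k)\delta\bar d/(sb^2)$, a positive bound that does not depend on $p$. If $p^*\leq k+1$, letting $p\uparrow p^*$ contradicts Lemma~\ref{LemTail}. So $p^*>k+1$. Since $p_0$ was arbitrary, $\kappa>0$ on $(k,k+1]$.

By Lemma~\ref{LemOrder}(ii), the sequences $\underline m_n(k+1)\leq m_n(k+1)$ are bounded orbits of the map in (b), which is increasing and strictly convex. A bounded orbit of such a map either converges to the smallest fixed point or is constant at a second one. If $m_n(k+1)$ converged to the smallest fixed point, so would $\underline m_n(k+1)$. This is impossible, since their difference is bounded below on $S$. Thus (b) holds.

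Finally, let $k=2$ and suppose $\phi_n(3)\geq\log\lambda=\phi_n(2)$. By convexity, $\phi_n(p)\geq\log\lambda$ for all $p\geq3$ and all $n$. This contradicts Lemma~\ref{LemTail}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmOrbits}]
The three cases are mutually exclusive by uniform integrability. If $\xi$ does not survive, then (i) holds. If it survives, then $p^*>1$ by Lemma~\ref{LemSurv}, and Proposition~\ref{PropKey} applies with $k=1$. Its case (a) is (ii). In its case (b), the map is $x\mapsto(x^s+b-1)/b$, whose larger fixed point is $1+v_*$. This is (iii).

If $\xi$ is of type (iii), the proposition with $k=2$ gives the fixed point $\xi^{(2)}\neq\delta_1$. Conversely, a fixed point in $\cP\setminus\{\delta_1\}$ cannot be of type (i) or (ii).
\end{proof}

\begin{corollary}\label{CorMax}
If $\xi$ is of type (iii), $\xi\preceq_1\tilde\xi$, and $\tilde\xi\neq\xi$, then $\tilde\xi$ does not survive.
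\end{corollary}

\begin{proof}
The laws $\xi_n$ lie in a compact set that omits $\delta_1$. Hence $\sigma_n(\tilde\xi)\leq\sigma_n(\xi)\leq1-c$ for some $c>0$, and $\tilde\xi$ is not of type (ii). Its variance is $v_*+2\int\Pi>v_*$, so it is not of type (iii).
\end{proof}

\section{Proofs}\label{SecProofs}

Constants $c,C>0$ may change from line to line. In Sections~\ref{SecFinite}--\ref{SecProp} they may depend on $b$, $s$, the law of $\omega$, and fixed auxiliary parameters, but not on $n$ or $\beta$.

\subsection{Finite-volume bounds on the free energy}\label{SecFinite}

Let $h(u)=\big(1-(1-u)^s\big)^b$. For $0<v\leq v_*$, the law $\eta_v$ has an atom $u=v/(1+v)$ at zero. The law $\cR\eta_v$ has an atom $h(u)$ at zero, has variance $G(v)\leq v$, and takes at least two positive values. The strict Cauchy--Schwarz inequality therefore gives $1-h(u)>1/(1+v)=1-u$. By continuity we can fix
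\begin{equation}\label{uone}
u_1>\frac{v_*}{1+v_*}\qquad\text{such that}\qquad h(u)<u\ \text{ on }(0,u_1].
\end{equation}
The iterates $h^{\circ j}(u_1)$ tend to zero.

\begin{lemma}\label{LemFinite}
There are $\delta_0,C>0$ such that the following hold for all $n$ and $\beta$.
\begin{enumerate}[(i).]
\item If $\E\sqrt{W_n(\beta)}\leq\sigma_*/2$, then $\ff(\beta)\leq-s^{-n}$.
\item If $y\geq0$ and $\PP(W_n(\beta)<e^{-y})\leq u_1$, then $\ff(\beta)\geq-(y+\log b)s^{-n}$.
\item If $\Var W_n(\beta)\leq v_*+\delta_0$, then $\ff(\beta)\geq-Cs^{-n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $\E\log W_m\leq2\log\sigma_m$ and~\eqref{Half}.

For (ii), note that $W_{n+1}\geq e^{-sy}/b$ as soon as all the factors on one branch are at least $e^{-y}$. Iterating gives
\[
\PP\big(\log W_{n+j}<-s^j(y+\log b)\big)\leq h^{\circ j}(u_1).
\]
By Jensen's inequality over paths, $\|(\log W_m)^-\|_2\leq s^m\|\log X_\beta\|_2$. Hence
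\[
s^{-n-j}\,\E\log W_{n+j}\geq-(y+\log b)s^{-n}-\|\log X_\beta\|_2\sqrt{h^{\circ j}(u_1)},
\]
and we let $j\to\infty$.

For (iii), Cantelli's inequality gives $\PP(W_n<e^{-y})\leq v/\big(v+(1-e^{-y})^2\big)$ with $v=v_*+\delta_0$. By~\eqref{uone}, this is at most $u_1$ for small $\delta_0$ and large $y$.
\end{proof}

If the law of $X_\beta$ does not survive, then $\ff(\beta)<0$ by part (i). If it survives, then by Theorem~\ref{ThmOrbits} part (ii) or (iii) applies for infinitely many $n$, and $\ff(\beta)=0$. Each $\sigma_n$ is continuous and nonincreasing in $\beta$, so
\[
\text{the law of $X_\beta$ survives}\iff\beta\leq\beta_c .
\]
Bounded variance implies survival, so $\beta_2\leq\beta_c$. If $\omega$ is unbounded above, then $\E\sqrt{X_\beta}\to0$ as $\beta\to\infty$, so $\beta_c<\infty$.

If $\beta_2<\infty$, we can write $v(\beta_2+\epsilon)=V(r)$ with $r\sim v'(\beta_2)\epsilon$. Then $\Var W_n(\beta_2+\epsilon)=V(\lambda^nr)$, and part (iii) applies as long as $\lambda^n\epsilon\leq c$. This proves
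\begin{equation}\label{Upper}
|\ff(\beta_2+\epsilon)|\leq C\epsilon^\nu\qquad\text{for small }\epsilon>0.
\end{equation}

\subsection{The critical exponent}

\begin{proof}[Proof of Theorem~\ref{ThmExponent}]
Let $\xi$ and $\tilde\xi$ be the laws of $X_{\beta_c}$ and $X_{\beta_c+\epsilon}$. Tildes refer to the orbit of $\tilde\xi$. The law $\xi$ survives, and $\xi_n\preceq_1\tilde\xi_n$ for all $n$.

\medskip\noindent\textbf{The type of the critical orbit.}
If $\beta_c>\beta_2$, the variance of $\xi$ is not $v_*$, so $\xi$ is of type (ii).

Now let $\beta_c=\beta_2$, and suppose that $\xi$ is of type (ii). Fix $p\in(\alpha,2)$. The orbit is bounded in $L^2$, so $m_n(p)\to1$ in density. Comparison with $\delta_1$ in Lemma~\ref{LemOrder}(ii) gives
\[
\tilde m_{n+1}(p)\leq1+b^{1-p}\big(\tilde m_n(p)^s-1\big).
\]
The increasing map on the right has an attracting fixed point at $1$, because $sb^{1-p}<1$. Choose $n$ with $m_n(p)$ in the interior of its basin. For small $\epsilon$, $\tilde m_n(p)$ is in the basin as well. Then $\tilde\xi$ survives, which contradicts the definition of $\beta_c$. So $\xi$ is of type (iii).

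\medskip\noindent\textbf{The case $\beta_c>\beta_2$.}
Fix $p\in(1,\alpha)$ and put $g=\log(sb^{1-p})>0$. By Lemma~\ref{LemSurv}, $m_n(p)$ is bounded and tends to $1$ in density. Hence $\prod_{j<n}m_j(p)^{s-1}\leq Ce^{gn}$.

The differences $\Delta_n=\tilde m_n(p)-m_n(p)\geq0$ satisfy $\Delta_0\leq C\epsilon$. By~\eqref{Moments} and Lemma~\ref{LemOrder}(ii),
\[
\Delta_{n+1}\leq sb^{1-p}\,\tilde m_n(p)^{s-1}\Delta_n\leq e^{g+s\Delta_n}\,m_n(p)^{s-1}\Delta_n .
\]
Let $N=\lfloor|\log\epsilon|/(4g)\rfloor$. For small $\epsilon$, induction gives
\[
\Delta_n\leq C\epsilon e^{3gn}\leq C\epsilon^{1/4}\leq g/s\qquad\text{for }n\leq N.
\]
We can therefore choose $n\in[N/2,N]$ such that $\tilde m_n(p)\to1$ as $\epsilon\to0$. Strict convexity of $w^p$ gives $\PP(\widetilde W_n<e^{-1})\leq C(\tilde m_n(p)-1)\leq u_1$. By Lemma~\ref{LemFinite}(ii), $|\ff(\beta_c+\epsilon)|\leq Cs^{-N/2}$. So the lower limit in the theorem is at least $\log s/(8g)$. Letting $p\uparrow\alpha$ sends $g$ to zero.

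\medskip\noindent\textbf{The case $\beta_c=\beta_2$.}
In view of~\eqref{Upper}, it remains to bound $|\ff|$ from below. The variance perturbation grows like $\lambda^n$, but it could conceivably be carried by very rare values of $W_n$. The following steps show that a Lipschitz test function grows at almost the same rate.

\smallskip\noindent\emph{Step 1. There is $a\in(0,1]$ with $2+a<p^*$ such that $\phi_n(2+a)\leq\log\lambda$ for a set of $n$ of density one.}

Apply Proposition~\ref{PropKey} with $k=2$. In case (b), take $a=1$. In case (a), let $\phi_*$ be the function $\phi$ of the fixed point $\xi^{(2)}$. By Lemma~\ref{LemTail} applied to $\xi^{(2)}$, we have $\phi_*(p)<\log\lambda=\phi_*(2)$ for some $p>2$. By convexity, $\phi_*(2+a)<\log\lambda$ for all small $a>0$. For small $a$, uniform integrability gives $\phi_n(2+a)\to\phi_*(2+a)$ in density.

\smallskip\noindent\emph{Step 2. A one-step growth bound.}

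Fix $\lambda_1\in(1,\lambda)$, and choose $L\geq1$ with $\lambda(1+1/L)^{-2/a}>\lambda_1$. The function $\rho(t)=(L+t^a)^{-2/a}$ is integrable on $[0,\infty)$, so there is a Lipschitz function $\psi$ with $\psi''=\rho$. For $\chi\preceq_1\tilde\chi$ in $\cP$ put
\[
I(\chi,\tilde\chi)=\int\psi\,d(\tilde\chi-\chi)=\int_0^\infty\rho(t)\,\Pi(t)\,dt .
\]
Change the laws of the $bs$ variables in~\eqref{Map} from $\chi$ to $\tilde\chi$ one at a time. As a function of the value $t$ of the $e$th variable, \eqref{Map} equals $A_et+B_e$. Here $bA_e$ is the product of the other variables on its branch, and $B_e$ is the contribution of the other branches. By~\eqref{Taylor},
\[
I(\cR\chi,\cR\tilde\chi)=\sum_e\int_0^\infty\E\big[A_e^2\,\rho(A_et+B_e)\big]\,\Pi(t)\,dt .
\]
Use $(At+B)^a\leq A^at^a+B^a$ and set $u=t^a/(L+t^a)$. This gives $I(\cR\chi,\cR\tilde\chi)\geq\Theta(\chi,\tilde\chi)\,I(\chi,\tilde\chi)$, where
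\[
\Theta(\chi,\tilde\chi)=\sum_e\ \inf_{0\leq u\leq1}
\E\Big[A_e^2\big((1-u)(1+B_e^a/L)+uA_e^a\big)^{-2/a};\ A_e>0\Big].
\]
The integrand is nonnegative and lower semicontinuous in $(u,A_e,B_e)$. So $\Theta$ is lower semicontinuous on $\cP\times\cP$.

Let $\cK$ be the closure of $\{\xi_n\}$. It is compact and invariant under $\cR$, and its elements are of type (iii). On $\cK$, the quantity $\phi(2+a)$ is continuous and at most $\log s$. For $\tilde\chi=\chi\in\cK$, the variables $A_e$ and $B_e$ are independent, and
\[
bs\,\E A_e^2=\lambda,\qquad bs\,\E A_e^{2+a}=e^{\phi(2+a)},\qquad \E B_e^a\leq1 .
\]
Jensen's inequality under the measure $A_e^2\,d\PP/\E A_e^2$ therefore yields
\[
\Theta(\chi,\chi)\geq\lambda\,\max\big(1+1/L,\ e^{\phi(2+a)}/\lambda\big)^{-2/a}.
\]
This exceeds $\lambda_1$ when $\phi(2+a)\leq\log\lambda$, and it is bounded away from zero on all of $\cK$.

The function $\Pi$ is nonnegative and $1$-Lipschitz. So if $\chi^i\to\chi$ in $\cK$ and $I(\chi^i,\tilde\chi^i)\to0$, then $\tilde\chi^i\to\chi$. Write $I_n=I(\xi_n,\tilde\xi_n)$. By compactness and lower semicontinuity, there are $\delta,c>0$, independent of $\epsilon$, such that $I_n\leq\delta$ implies
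\begin{equation}\label{Growth}
I_{n+1}\geq cI_n,\qquad\text{and}\qquad I_{n+1}\geq\lambda_1I_n\ \text{ if }\phi_n(2+a)\leq\log\lambda .
\end{equation}

\smallskip\noindent\emph{Step 3. Escape from the critical orbit.}

The derivative of $\E\psi(X_\beta)$ at $\beta_c$ is the covariance of $\psi'(X_{\beta_c})$ and $\omega$ under $X_{\beta_c}d\PP$. It is positive, because both are strictly increasing functions of $\omega$. Thus $I_0\geq c\epsilon$. By~\eqref{Growth} and Step~1, $I_N>\delta$ for some
\[
N\leq(1+o(1))\,|\log\epsilon|/\log\lambda_1 .
\]
I claim that there is an integer $K$ such that $\sigma_K(\tilde\chi)\leq\sigma_*/2$ whenever $\chi\in\cK$, $\chi\preceq_1\tilde\chi$, and $I(\chi,\tilde\chi)\geq\delta$. If not, take such pairs $(\chi^i,\tilde\chi^i)$ with $\sigma_i(\tilde\chi^i)>\sigma_*/2$. By Lemma~\ref{LemSurv}, the laws $\tilde\chi^i$ are uniformly integrable. A subsequential limit $(\chi,\tilde\chi)$ then satisfies $\chi\in\cK$, $\chi\preceq_1\tilde\chi$, and $I(\chi,\tilde\chi)\geq\delta$. Moreover $\sigma_k(\tilde\chi)\geq\sigma_*/2$ for all $k$, so $\tilde\chi$ survives. This contradicts Corollary~\ref{CorMax}.

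Lemma~\ref{LemFinite}(i) now gives $|\ff(\beta_c+\epsilon)|\geq s^{-N-K}$. So the upper limit in the theorem is at most $\log s/\log\lambda_1$. Let $\lambda_1\uparrow\lambda$.
\end{proof}

\subsection{Existence and universality of the continuum polymer}

For $p\in(2,3]$ the fourth derivative of $w^p$ is nonpositive. Hence every $W\geq0$ with mean one satisfies
\begin{equation}\label{Cubic}
\E W^p\leq1+\binom p2\E(W-1)^2+\binom p3\E(W-1)^3 .
\end{equation}
When the input law in~\eqref{Map} is $\eta_v$, each $P_i$ takes the values $0$ and $Q=(1+v)^s=1+bG(v)$. Then $\cR\eta_v$ has third central moment $(Q-1)(Q-2)/b^2$, and $b^{1-p}\E P_i^p=(Q/b)^{p-1}$. Lemma~\ref{LemOrder} and~\eqref{Cubic} show that every $\xi\in\cP$ with variance $v$ and finite $p$th moment satisfies
\begin{equation}\label{Rbound}
R_p(\xi)\leq R_p(\eta_v)\leq\overline R_p(G(v)).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{ThmExist}]
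Let $\cA_r$ be the compact set of laws in $\cP$ with variance $V(r)$ and $p$th moment at most $x$. By admissibility, \eqref{Moments}, and~\eqref{Rbound}, there is $r_0>0$ such that
\[
\eta_{V(r)}\in\cA_r\qquad\text{and}\qquad\cR\cA_{r/\lambda}\subset\cA_r\qquad\text{for }|r|\leq r_0 .
\]
On $\cA_r$ consider the Zolotarev metric
\[
\zeta(\xi,\xi')=\sup\Big\{\int f\,d(\xi-\xi')\ :\ f\in C^2,\ |f''(w)-f''(w')|\leq|w-w'|^{p-2}\Big\}.
\]
Subtracting from $f$ its quadratic Taylor polynomial at $0$ shows that $\zeta\leq x$.

Change the $bs$ variables in~\eqref{Map} one at a time, as before. The second derivative of $w\mapsto\E f(A_ew+B_e)$ has H\"older constant at most $\E A_e^p\leq b^{-p}x^{s-1}$. Hence $\zeta(\cR\xi,\cR\xi')\leq\theta\,\zeta(\xi,\xi')$ for $\xi,\xi'\in\cA_r$.

For $|r|\leq r_0$, the sets $\cR^n\cA_{r\lambda^{-n}}$ are thus nonempty, compact, and nested, with diameter at most $x\theta^n$. Their intersection is a single law $\cL_r$, and $\cR\cL_{r/\lambda}=\cL_r$. This relation extends the definition of $\cL_r$ to all $r\in\R$. Furthermore,
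\begin{equation}\label{Array}
r_n\to r\ \text{ and }\ \xi^n\in\cA_{r_n\lambda^{-n}}\qquad\Longrightarrow\qquad\cR^n\xi^n\to\cL_r .
\end{equation}
Indeed, if $|r|<r_0$, every limit point lies in $\cR^k\cA_{r\lambda^{-k}}$ for every $k$. For general $r$, apply this to $r\lambda^{-k}$ with $k$ large and use the continuity of $\cR^k$. In particular,
\begin{equation}\label{TwoPoint}
\cL_r=\lim_{n\to\infty}\cR^n\eta_{V(r\lambda^{-n})},
\end{equation}
which does not involve $(p,x)$.

Kolmogorov's extension theorem provides variables $W_e$, $e\in\bigcup_nE_n$, with two properties. For each $n$, those indexed by $E_n$ are independent with law $\cL_{r\lambda^{-n}}$. Each $W_e$ is given by~\eqref{Map} in terms of the $bs$ edges that replace $e$. Define
\begin{equation}\label{Cyl}
M_r(\mathbf p)=\mu(\mathbf p)\prod_{e\in\mathbf p}W_e,\qquad\mathbf p\in\Gamma_n .
\end{equation}
This is additive on cylinders. Cylinders are compact and open, so it extends to a Borel measure. Properties (I)--(III) follow from the construction.

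Conversely, (I)--(III) place the law of the total mass in every set $\cR^n\cA_{r\lambda^{-n}}$ when $r$ is small. With (II), this law is $\cL_r$ for all $r$. Iterating (II) then shows that the cylinder masses are distributed as in~\eqref{Cyl}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmUniversal}]
The law of $X_{\beta_2}$ lies in the invariant set $\cA_0$, so it is of type (iii). By Corollary~\ref{CorMax}, $\beta_c=\beta_2$.

For large $n$, the law of $X_{\beta^{(n)}}$ lies in $\cA_{r_n\lambda^{-n}}$ with $r_n\to r$. For fixed $k$, the masses that $\mathbf M_{\beta^{(n)},n}$ gives to $\Gamma_k$ have the form~\eqref{Cyl}, with independent copies of $W_{n-k}(\beta^{(n)})$ on the edges. By~\eqref{Array}, they converge jointly to the corresponding masses of $M_r$. Continuous functions on $\Gamma$ are uniform limits of cylinder functions, and the total masses have mean one. So the random measures converge in distribution.

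By~\eqref{TwoPoint} and Lemma~\ref{LemOrder}, $\cL_r$ increases in $r$ for $\preceq_1$. Since $\cL_0$ is of type (iii), Corollary~\ref{CorMax} shows that $\cL_1$ does not survive. As $\cL_{\lambda^k}=\cR^k\cL_1$, we get
\begin{equation}\label{Die}
\int\sqrt w\,\cL_r(dw)\longrightarrow0\qquad\text{as }r\to+\infty .
\end{equation}
Fix $r>0$ for which this integral is below $\sigma_*/2$. For large $n$ and all $\beta\geq\beta^{(n)}$, Lemma~\ref{LemFinite}(i) then gives $|\ff(\beta)|\geq s^{-n}$. This is the lower bound $c(\beta-\beta_c)^\nu$. The upper bound is~\eqref{Upper}.
\end{proof}

\subsection{Properties of the continuum polymer}\label{SecProp}

\begin{proof}[Proof of Theorem~\ref{ThmProp}]
Part (i): Let $u(r)=\cL_r(\{0\})$. Then $u(\lambda r)=h(u(r))$, and $u(r)\leq V(r)/(1+V(r))\leq u_1$ for $r$ near $0$. So $u(r)\leq h^{\circ j}(u_1)$ for all large $j$, which means $u(r)=0$.

On generation-$n$ cylinders, $M_r$ has density $Z_n(\gamma)=\prod_{e\in[\gamma]_n}W_e$ with respect to $\mu$. The laws $\cL_{r\lambda^{-n}}$ stay in a compact set that omits $\delta_1$. Hence
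\[
\E\int\sqrt{Z_n}\,d\mu=\Big(\int\sqrt w\,\cL_{r\lambda^{-n}}(dw)\Big)^{s^n}\longrightarrow0 .
\]
The $Z_n$ converge $\mu$-a.e.\ to the density of the absolutely continuous part of $M_r$. By Fatou's lemma this part vanishes almost surely.

\smallskip\noindent Part (ii): Let $\upsilon_r=\E[M_r\times M_r]$, and let $N_n$ count the edges shared by $[\gamma]_n$ and $[\gamma']_n$. By~\eqref{Cyl},
\[
\upsilon_r(\mathbf p\times\mathbf q)=\mu(\mathbf p)\mu(\mathbf q)\big(1+V(r\lambda^{-n})\big)^{N_n},
\qquad\mathbf p,\mathbf q\in\Gamma_n .
\]
The shared edges form a tree. If the tree is finite, so is the intersection set. Since $\int N_n\,d(\mu\times\mu)=(s/b)^n\to0$, finite trees have mass one under both $\mu\times\mu$ and $\upsilon_r$. Infinite trees thus have $\upsilon_r$-mass $V(r)$.

Under $\upsilon_0/(1+v_*)$ the tree is Galton--Watson. Each shared edge has $s$ shared children with probability $(1+v_*)^{s-1}/b=\lambda/s$, and none otherwise. Up to a countable set, the intersection set is the limit set of the corresponding $s$-adic intervals. By Hawkes' theorem~\cite{H}, such a limit set, built from a Galton--Watson tree with bounded offspring of mean $\lambda>1$, has dimension $\log\lambda/\log s=1/\nu$ almost surely on survival.

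It remains to check that $\upsilon_r\ll\upsilon_0$. The density of $\upsilon_r$ with respect to $\upsilon_0$ on generation-$n$ cylinders is a martingale. The $\upsilon_0$-integral of its square is $1+G^{\circ n}(v_n)$, where
\[
1+v_n=\frac{(1+V(r\lambda^{-n}))^2}{1+v_*}=1+v_*+O(\lambda^{-n}).
\]
Since $v_n\leq V(C\lambda^{-n})$, this integral is at most $1+V(C)$. The martingale is therefore bounded in $L^2(\upsilon_0)$.

\smallskip\noindent Part (iii): As $r\to-\infty$, $V(r)\to0$, so the variance of each cylinder mass vanishes. The second statement is~\eqref{Die}.
\end{proof}

\subsection{The threshold for large $s$}

\begin{proof}[Proof of Theorem~\ref{ThmThreshold}]
Write $v=v_*$. All asymptotic notation refers to $s\to\infty$ and is uniform in $b$.

\smallskip\noindent Part (i): Suppose $s<b\leq s^3$, and let $y=\log(b/s)+2\log\log s\leq3\log s$. Then
\[
(1+y/s)^s=(1-o(1))\,(b/s)\log^2s>1+by/s .
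\]
So $G(y/s)>y/s$, which gives
\begin{equation}\label{vstar}
sv\leq\log(b/s)+2\log\log s,\qquad\text{and in particular}\quad v^{3/2}=o(1/s).
\end{equation}
Now let $u=11\sqrt{\log s\,\log\log s}$ and $b\leq s^3e^{-u}$. Choose
\[
t=\frac u{4\log s},\qquad p=2+t,\qquad x=1+\binom p2v+\frac2s .
\]
By~\eqref{vstar}, $(1+v)^{p-1}<x$ and $\overline R_p(v)\leq1+\binom p2v+v^2<x-1/s$. Since $\binom p2=1+t(3+t)/2\leq3$, \eqref{vstar} also gives
\[
sb^{1-p}x^s\leq e^2(\log s)^6\big(b^{1+t}s^{-3-t}\big)^{t/2}
\leq e^2(\log s)^6\exp\Big(-\frac{u^2}{16\log s}\Big)=e^2(\log s)^{6-121/16}\longrightarrow0 .
\]
Thus $b^{1-p}x^s<1/s$ and $\theta<1$, and the pair is admissible.

For a fixed law of $\omega$, we have $\beta_2=O(\sqrt v)$. Expanding $\log\E e^{\beta\omega}$ at $\beta=0$ gives $\E X_{\beta_2}^p=1+\binom p2v+O(v^{3/2})<x$, uniformly in $p\in[2,3]$. So Theorem~\ref{ThmUniversal} applies.

The law $\cL_0$ is a fixed point other than $\delta_1$. Suppose that some fixed point $\xi\neq\delta_1$ differs from $\xi^{(2)}$. It is of type (iii) and falls under Proposition~\ref{PropKey}(b) with $k=2$. Hence $\phi(5/2)>0$ and $\phi(3)<\phi(2)$. The second inequality says that $m(3)<(1+v)b^{1/(s-1)}$. By~\eqref{Cubic},
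\[
m(5/2)\leq1+\tfrac{15}8v+\tfrac5{16}\big(m(3)-1-3v\big)\leq1+\tfrac54v+\tfrac5{16}\,\frac{\log b}s+o(1/s).
\]
With~\eqref{vstar}, this yields $\phi(5/2)\leq\frac1{16}\log b-\frac14\log s+O(\log\log s)<0$, a contradiction.

\smallskip\noindent Part (ii): Let $b\geq s^3$, and suppose that $\xi\neq\delta_1$ is a fixed point. It has variance $v$ and $p^*>2$. It suffices to show that $\phi'(2)\geq0$. Convexity then gives $\phi(p)\geq\log\lambda$ for all $p\geq2$, which contradicts Lemma~\ref{LemTail}.

We have $\cR\eta_v\preceq_2\cR\xi=\xi$. The law $\cR\eta_v$ is that of $\frac Qb\mathrm{Bin}(b,1/Q)$ with $Q=(1+v)^s$. Its size-biased version is $\frac QbN$, where $N=1+\mathrm{Bin}(b-1,1/Q)$. Let $z=\E N=1+(b-1)/Q$. Comparing second moments gives
\[
1+v=Qz/b,\qquad (1+v)^{s-1}=b/z,\qquad\lambda=s/z .
\]
In particular $1<z<s$ and $Q\geq s^2$. The third derivative of $w^2\log w$ is positive, so~\eqref{Taylor} gives
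\[
\phi'(2)=-\log b+(s-1)\frac{\E[W^2\log W]}{1+v}\geq-\log z+(s-1)\,\E\Big[\frac Nz\log\frac Nz\Big].
\]
The variance of $N$ is $(z-1)(1-1/Q)$, and its third central moment is no larger. Using $(1+y)\log(1+y)\geq y+y^2/2-y^3/6$, we obtain
\begin{equation}\label{Slope}
\phi'(2)\geq-\log z+\frac{(s-1)(z-1)}{2z^2}\Big(1-\frac1Q\Big)\Big(1-\frac1{3z}\Big).
\end{equation}
If $z^2\leq(s-1)/4$, the last term is at least $z-1\geq\log z$, as required.

Otherwise the last term equals $(1-O(s^{-1/2}))\frac{s-1}{2(z-1)}$. Since $1+v=Qz/b\leq z/(z-1)$,
\[
\frac{s-1}{z-1}\geq(s-1)\log(1+v)=\log(b/z)\geq\log(s^3/z)\geq2\log s .
\]
It follows that $s/z\to\infty$, and~\eqref{Slope} gives
\[
\phi'(2)\geq\tfrac12\log(s^3/z)-\log z-o(1)=\tfrac32\log(s/z)-o(1)>0 .
\]
So $\delta_1$ is the only fixed point. By Theorem~\ref{ThmOrbits}, no law is of type (iii). The last assertion now follows from Theorem~\ref{ThmExponent}.
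\end{proof}

\appendix
\section{The convex orders}

\begin{proof}[Proof of Lemma~\ref{LemOrder}]
Part (i): Continuity follows from the continuous mapping theorem. The expression~\eqref{Map} is affine with nonnegative coefficients in each variable. For $A,B\geq0$, the function $w\mapsto(Aw+B-t)_+^k$ on $[0,\infty)$ is either a polynomial of degree at most $k$ or a positive multiple of $(w-t')_+^k$ with $t'\geq0$. Changing the variables one at a time shows that $\cR$ preserves $\preceq_k$. The same argument orders the laws of $P_i$.

Part (ii): For $p\in(k,k+1]$,
\[
\partial_{y_1}^{k+1}J_p(y)=p(p-1)\cdots(p-k)\Big(\Big(\sum_iy_i\Big)^{p-k-1}-y_1^{p-k-1}\Big)\leq0 .
\]
Change the $P_i$ one at a time and use~\eqref{Taylor}. The polynomial $J_{k+1}$ has degree at most $k$ in each variable, which gives the second claim.

Part (iii): The first statement is Jensen's inequality. For the second, let $q$ be the quadratic that agrees with $f(w)=(w-t)_+^2$ at $0$, and to first order at $1+v$. Then $f(w)-q(w)$ equals $w(w-1-v)^2$ times a third divided difference of $f$. That divided difference is nonnegative because $f'$ is convex. Hence $\int f\,d\xi\geq\int q\,d\xi=\int q\,d\eta_v=\int f\,d\eta_v$.

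Part (iv): In each family, any two laws have equal means, and their distribution functions cross once. This implies the convex order.
\end{proof}

\end{document}
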